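\documentclass{amsart}
\usepackage{amssymb}
\title{Definable sets in ordered abelian groups of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remarks}{Remarks}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Sph}{Sph}
\begin{document}

\begin{abstract}
We classify the definable sets, with parameters, up to definable bijection in every discretely ordered abelian group of finite rank, in every finitely generated ordered abelian group, and in all groups elementarily equivalent to one of these. Besides the multidimension and the hypercardinality known from $Z$-groups, the classification uses a new invariant, which records the tangent cones and congruence conditions at the vertices of a set. For a larger class of dp-minimal groups, the same invariants classify definable sets up to taking finitely many disjoint copies.
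\end{abstract}
\maketitle

\section{Introduction}

Answering a question of Pillay, Cluckers \cite{C} proved that the infinite $\emptyset$-definable sets in a $Z$-group are classified up to definable bijection by their dimension. Cluckers and Halupczok \cite{CH} extended this to sets defined with parameters, using two finer invariants, a multidimension and a hypercardinality. Here we go beyond $Z$-groups. We classify all definable sets in every discretely ordered abelian group of finite rational rank, in $\Z^n$ with an arbitrary group order, and in all groups elementarily equivalent to one of these (Thm.~\ref{classification} and Cor.~\ref{exact}). For the theory of the lexicographic power $\Z^r$, a multidimension and a hypercardinality still suffice (Cor.~\ref{lex}). Dense subquotients bring in a new invariant, a sum of local contributions from the vertices of the set (Thm.~\ref{vertex}). It shows, for instance, that the half-lines $x>1/2$ and $x>1/3$ in $\Z+\Z\sqrt2$ are not in definable bijection.

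As far as we know, the only other ordered abelian groups for which a classification was available are the divisible ones, by work of Schanuel \cite{Sch} and Ma\v{r}\'ikov\'a \cite{Ma}. After work of Bhardwaj and Moonen \cite{BM}, Boissonneau, Stout and Vermeulen \cite{BSV} showed that every non-divisible ordered abelian group has trivial Grothendieck ring, so that no Euler characteristic is available. They regard the general classification problem as out of reach, and propose the dp-minimal groups of rank one as a test case. Among the dense non-divisible groups of this kind, we settle those with $[G:pG]\geq p^2$ for all primes $p$. For the others, with the exception of one complete theory, we determine when some number of copies of one set is in definable bijection with the same number of copies of another. The cases that remain open are listed in section \ref{section examples}.

The proof rests on a cell decomposition (Thm.~\ref{cell decomp}) and a dimension theory (Thm.~\ref{dimension}) modelled on those of \cite{C} and \cite{CH}. We use the classification of \cite{CH} and do not reprove it. Three further ideas are borrowed: the treatment of properly infinite objects from Cuntz \cite{Cu}, the neglect of cones containing a line from the theory of lattice polytopes \cite{Bri}, and the ``center kills'' argument from the homological theory of scissors congruences \cite{Du}.

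\subsection{Terminology and notation}
Throughout, $G$ is a nonzero ordered abelian group in the language $\{0,+,-,<\}$, parameters are allowed in all definitions, and $p$ is a prime. We write $X\cong Y$, resp.\ $X\into Y$, if there is a definable bijection, resp.\ injection, from $X$ to $Y$. The disjoint union of $m$ copies of $X$ is $X^{\sqcup m}$.

An ordered abelian group $R$ is \emph{regular} if every infinite interval meets every coset of $NR$, for all $N\geq1$. Equivalently, $R$ is elementarily equivalent to a subgroup of $\R$ \cite{RZ}. A nonzero regular group is a $Z$-group or is dense. In the second case every coset of $NR$ is dense in $R\otimes\Q$.

We say that $G$ has \emph{finite type} if $G/pG$ is finite for all $p$ (that is, $G$ is dp-minimal \cite{JSW}) and there are convex subgroups
\[
0=\Delta_0\subset\Delta_1\subset\dots\subset\Delta_r=G
\]
with regular quotients $R_i=\Delta_i/\Delta_{i-1}$. We take $r$ minimal. Then $R_2,\dots,R_r$ are not divisible, and the $\Delta_i$ are $\emptyset$-definable \cite[\S2]{Fa}. Groups of finite rational rank have finite type, and the class is closed under elementary equivalence. Put
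\[
\chi_i(m)=[\Delta_i:m\Delta_i]=\chi_{i-1}(m)\,[R_i:mR_i].
\]
We extend $\chi_i$ multiplicatively to $\Q^\times$, with $\chi_i(-1)=1$.

\begin{definition}\label{admissible}
A group $G$ of finite type is \emph{admissible} if $R_1$ is not divisible and if, for each $i$ such that $R_i$ is dense, there is a prime $p$ with $\chi_i(p)\neq p$. We put $\Lambda=\Z$ if $G$ is discrete, and $\Lambda=\Z[1/p\mid \chi_1(p)\leq p]$ if $G$ is dense.
\end{definition}

\emph{From now on $G$ is admissible.} Each $\Delta_i$ with $i\geq 1$ is then admissible, with the same ring $\Lambda$. A prime with $\chi_i(p)\neq p$ also exists if $R_i$ is discrete and $i\geq2$. By the choice of $\Lambda$,
\begin{equation}\label{eq Lambda}
\text{if $p\notin\Lambda^\times$, then $p\mid\chi_1(p)$, and $p^2\mid\chi_1(p)$ if $G$ is dense.}
\end{equation}
For $i\geq1$ the integers $\chi_i(p)-1$ are not all zero, and a prime $p\notin\Lambda^\times$ does not divide $\chi_i(p)-1$. Hence
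\begin{equation}\label{eq gcd}
\gcd\nolimits_p\,(\chi_i(p)-1)\in\Lambda^\times\qquad(i\geq1).
\end{equation}

Put $D_i=\Delta_i\otimes\Q$, $D=D_r$ and $E_i=D_i/D_{i-1}=R_i\otimes\Q$. A bar denotes reduction from $D_i$ to $E_i$. We call $X\subset D^n$ definable if $NX$ is a definable subset of $G^n$ for some $N\geq 1$. An \emph{affine} map is a map $x\mapsto Ax+b$ with $A$ a rational matrix and $b$ arbitrary.

\begin{fact}[{\cite{We}, \cite[\S2]{Fa}, \cite[Cor.~1.10]{CHqe}}]\label{qe}
Every definable subset of $G^n$ is a Boolean combination of cosets of groups $NG^n$ and of sets $\{\ell(x)\in D_j\}$ and $\{\ell(x)>D_j\}$, with $\ell$ affine and $0\leq j<r$. Every definable map is affine on each part of a finite definable partition of its domain.
\end{fact}

So a subset of $\Delta_i^n$ is definable in $G$ if and only if it is definable in $\Delta_i$. Moreover, a definable bijection between subsets of $D^n$ is piecewise the restriction of an invertible affine map of $D^n$. Indeed, if it is given by $g$ on some piece and its inverse by $g'$ on the image, then $g$ is injective on the affine subspace $\{g'g(x)=x\}$, which contains the piece.

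\begin{fact}[{\cite[Thm.~2.3.4 and Lemma 2.2.5]{CH}}]\label{pres}
Let $\Delta$ be a $Z$-group with least positive element $e$. Every definable set is in definable bijection with a finite disjoint union of cuboids $\prod_j[0,a_j)$, where $0<a_j\leq\infty$. There is an additive function $\#$ on bounded definable sets, with values in $\operatorname{Sym}(\Delta\otimes\Q)/(e-1)$, such that $\#\prod_j[0,a_j)=\prod_ja_j$ and such that bounded sets $X,Y$ satisfy $X\cong Y$ if and only if $\#X=\#Y$.
\end{fact}

The function $\#$ is the \emph{hypercardinality}.

\section{Cell decomposition}

We cut definable sets into products of simplices, one quotient $R_i$ at a time. Let $E$ be an ordered $\Q$-vector space. A \emph{polyhedron} in $E^k$ is a set given by finitely many inequalities $\ell(x)>0$ or $\ell(x)\geq0$, with $\ell$ affine. It is a \emph{cone} if the $\ell$ can be taken without constant term. For $a\in E_{>0}\cup\{\infty\}$ put
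\[
S_k(a)=\{t\in E^k\mid t_1>0,\ \dots,\ t_k>0,\ t_1+\dots+t_k<a\}.
\]

\begin{lemma}\label{polyhedra}
Every Boolean combination of polyhedra in $E^n$ is a finite disjoint union of injective affine images of products of sets $S_k(a)$.
\end{lemma}
\begin{proof}
Write the set as the fiber over some $a\in E^m$ of a Boolean combination $\mathcal X\subset E^{n+m}$ of cones. We triangulate the projection $\pi:\Q^{n+m}\to\Q^m$ in the standard way. Take a complete fan of pointed cones in $\Q^{n+m}$ such that $\mathcal X$ is a union of its relatively open cones. Take a complete simplicial fan in $\Q^m$ such that the image of each cone of the first fan is a union of cones of the second. Intersect the cones of the first fan with the preimages of the cones of the second. Now every cone maps onto a cone of the second fan, so every ray maps onto a ray or to zero. This persists when we triangulate without adding rays. The fans are described by rational linear inequalities, so they also partition $E^{n+m}$ and $E^m$.

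Write $a=\sum a_ju_j$ with $a_j>0$, where the $u_j$ generate a cone of the second fan. Let $\tau$ be a relatively open cone of the first fan with $a\in\pi(\tau)$. Scale its generators $w_l$ so that each $\pi(w_l)$ is $0$ or one of the $u_j$. The fiber of $\tau$ over $a$ consists of the points $\sum t_lw_l$ with all $t_l>0$ and $\sum_{\pi(w_l)=u_j}t_l=a_j$ for each $j$. It has the required form.
\end{proof}

\begin{definition}
For $P\subset E_i^k$ and a coset $U$ of $N\Delta_i^k$ in $D_i^k$, put $P[U]=\{x\in U\mid\bar x\in P\}$. A \emph{simplex of level $i$} is a set $S_k(a)[U]$ with $k\geq1$ such that $(0,a)$ contains infinitely many elements of $R_i$. A \emph{cell} is a finite product of simplices of any levels; the empty product is a point.
\end{definition}

Let $X\subset D^n$ be definable. A finite partition of $E_r^n$ is \emph{adapted} to $X$ if its parts are polyhedra, open in their affine spans, and if for some description of $X$ as in Fact \ref{qe} each function $\bar\ell$ has constant sign on each part. Let $\sigma$ be a part of dimension $k$. \emph{Adapted coordinates} for $\sigma$ are affine coordinates $(x,y)\in D^k\times D^{n-k}$ in which $\sigma$ spans $\{\bar y=0\}$. We then regard $\sigma$ as an open polyhedron in $E_r^k$.

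\begin{lemma}\label{product}
In adapted coordinates, and for sufficiently divisible $N$,
\begin{equation}\label{eq product}
\{(x,y)\in X\mid(\bar x,\bar y)\in\sigma\}=\bigsqcup_U\ \sigma[U]\times Y_U,
\end{equation}
where $U$ runs over finitely many cosets of $NG^k$ and each $Y_U\subset D_{r-1}^{n-k}$ is definable.
\end{lemma}
\begin{proof}
If $\bar\ell$ is nonzero on $\sigma$, the conditions $\ell\in D_j$ and $\ell>D_j$ have constant truth value above $\sigma$. If $\bar\ell$ vanishes on $\sigma$, then $\ell$ depends only on $y$. The congruence conditions depend only on the class of $(x,y)$ modulo some $NG^n$.
\end{proof}

\begin{theorem}[Cell Decomposition]\label{cell decomp}
Every definable set is a finite disjoint union of injective affine images of cells.
\end{theorem}
\begin{proof}[Proof by induction on $r$]
By Lemma \ref{polyhedra} there is an adapted partition in which each part is, in suitable adapted coordinates, a product of sets $S_k(a)$. Each $\sigma[U]$ in (\ref{eq product}) is then a product of sets $S_k(a)[U']$. Such a factor is either a simplex of level $r$ or a finite union of translates of $N\Delta_{r-1}^k$. In the second case we make it a factor of $Y_U$. Now apply the induction hypothesis to $Y_U$, which is at most a point if $r=1$.
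\end{proof}

\section{Dimension theory}

The multidimension of a set says which boxes fit into finitely many copies of it. We show how to read it off from a cell decomposition, and reduce much of the classification to the computation of a group.

\begin{definition}
A \emph{side of level $i$} is either $\Delta_i$ or an interval $[-a,a]\subset\Delta_i$ such that $(0,\bar a)$ contains infinitely many elements of $R_i$. If $G$ is discrete, the intervals of level $1$ are \emph{short}. All other sides are \emph{long}. We write $J\preceq J'$ if $J$ is covered by finitely many translates of $J'$. A \emph{box} is a finite product of sides. For boxes, $B\preceq B'$ means that there is an injection $J\mapsto J'$ from the factors of $B$ to those of $B'$ with $J\preceq J'$.
\end{definition}

\begin{definition}
For a definable set $X$, let $\langle X\rangle$ be the class of definable sets $Y$ with $Y\into X^{\sqcup m}$ for some $m$. Classes of this form are called \emph{ideals}. The \emph{multidimension} $\mdim X$ is the set of boxes in $\langle X\rangle$. We call $X$ \emph{properly infinite} if $X\sqcup X\into X$.
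\end{definition}

Finite disjoint unions of properly infinite sets are properly infinite, and so are their products with arbitrary sets. If $Y$ is properly infinite, $Y\into X$ and $X\in\langle Y\rangle$, then $X$ is properly infinite.

\begin{lemma}\label{sides}
\textup{(i)} For an interval $J=[-a,a]$ of level $i$ and $M\geq1$, there is an interval $J'=[-c,c]$ of level $i$ with $\bar c<\bar a/M$ and $J\preceq J'$.

\textup{(ii)} Long sides are properly infinite.

\textup{(iii)} A simplex $S_k(a)[U]$ of level $i$ generates the same ideal as $J^k$ for a side $J$ of level $i$. It is properly infinite if $J$ is long.
\end{lemma}
\begin{proof}
(i) Take $c$ with $\bar a/2M<\bar c<\bar a/M$. It exists whether $R_i$ is dense or a $Z$-group.

(ii) Since $\chi_i(p)>1$ for some $p$, the sets $\Delta_i$ and $\Delta_i^{\geq0}$ contain two disjoint translates of their $p$-fold dilations. Now let $J=[-a,a]$ be long, of level $i$, and choose $p$ with $\chi_i(p)\neq p$. If $\chi_i(p)=1$, then $J\cong[-p^2a,p^2a]$, which contains two disjoint translates of $J$.

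Otherwise $\chi_i(p)\geq p^2\geq p+2$. By regularity $J$ contains representatives $c_s$ for all cosets of $p\Delta_i$ in $\Delta_i$. The sets $c_s+pJ$ are disjoint and lie in $[-(p+1)a,(p+1)a]$, which is covered by $p+1$ translates of $J$. Hence $J^{\sqcup(p+2)}\into J^{\sqcup(p+1)}$, and so $J^{\sqcup m}\into J^{\sqcup(p+1)}$ for all $m$. The same holds for every interval $J'$ of level $i$. By (i) we can choose $J'$ with $J\preceq J'$ such that $J$ contains $p+1$ disjoint translates of $J'$. Then $J\sqcup J\into J'^{\sqcup m}\into J'^{\sqcup(p+1)}\into J$ for some $m$.

(iii) Suppose $a\neq\infty$. By regularity the simplex has a point $u$ such that $\bar u$ is within $a/(4k^2)$ of the barycenter of $S_k(a)$ in each coordinate. So the simplex lies between $u+N[-c,c]^k$ and $u+N[-c',c']^k$, where $\bar c$ and $\bar c'$ are comparable with $a$ up to integer factors. If $a=\infty$, it lies between $u+N(\Delta_i^{\geq0})^k$ and $u+N\Delta_i^k$, for any of its points $u$. Now use the proof of (ii).
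\end{proof}

\begin{theorem}[Dimension]\label{dimension}
Every definable set $X$ generates the same ideal as a finite disjoint union of boxes $B_1,\dots,B_m$. A box $B$ lies in $\langle X\rangle$ if and only if $B\preceq B_j$ for some $j$. In particular, $\langle X\rangle=\langle Y\rangle$ if and only if $\mdim X=\mdim Y$.
\end{theorem}
\begin{proof}
The first assertion follows from Theorem \ref{cell decomp} and Lemma \ref{sides}, and implies the last. Clearly $B\preceq B_j$ implies $B\in\langle X\rangle$.

Conversely, let $B=J_1\times\dots\times J_k$ lie in $\langle X\rangle$. Cut $B$ into fewer than $M$ pieces, each mapped into some $B_j$ by an affine map with an affine inverse on the image. Choose an integer $L$ such that all nonzero matrix entries of these maps have absolute value at least $2/L$. For a side $J'$, let $J'_L$ be the convex hull of $LJ'$ in $G$. It is covered by finitely many translates of $J'$.

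For each $s$ there is $c_s>0$ with $Mc_s\in J_s$ such that $c_s\notin J'_L$ whenever $J'$ is a factor of some $B_j$ and $J_s\not\preceq J'$. If $J_s$ is an interval, this follows from Lemma \ref{sides}(i). If $J_s=\Delta_i$, any sufficiently large element of $\Delta_i$ will do.

The grid $\prod_s\{0,c_s,\dots,(M-1)c_s\}$ has more than $M^{k-1}$ points in one piece. So for each $s$, this piece contains two grid points which differ only in the $s$-th coordinate. Let $A$ be the matrix of the map from this piece to $B_j$. The inverse map provides a left inverse of $A$. By the choice of $c_s$, the entry of $A$ in column $s$ and in the row of a factor $J'$ vanishes unless $J_s\preceq J'$. A nonzero term in a nonzero $k\times k$ minor of $A$ now shows that $B\preceq B_j$.
\end{proof}

Thus $\mdim X$ amounts to a finite antichain of boxes. For an ideal $I$, let $K(I)$ be the abelian group generated by symbols $[X]$, $X\in I$, with the relations $[X\sqcup Y]=[X]+[Y]$, and $[X]=[Y]$ if $X\cong Y$. Then $[X]=[Y]$ if and only if $X\sqcup Z\cong Y\sqcup Z$ for some $Z\in I$. Put $K_\Lambda(I)=K(I)\otimes\Lambda$. A $\Lambda$-linear combination $f$ of indicator functions of sets in $I$ has a well-defined class $[f]\in K_\Lambda(I)$.

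\begin{lemma}\label{lines}
If $i\geq1$ and $Y\times\Delta_i\in I$, then $[Y\times\Delta_i]=0$ in $K_\Lambda(I)$.
\end{lemma}
\begin{proof}
We have $\Delta_i\cong\Delta_i^{\sqcup\chi_i(p)}$ for every $p$. Use (\ref{eq gcd}).
\end{proof}

The next argument is that of \cite{Cu}.

\begin{lemma}\label{cuntz}
Let $X$ be properly infinite and $I=\langle X\rangle$. Every element of $K(I)$ is the class of a properly infinite set generating $I$, and this set is unique up to definable bijection.
\end{lemma}
\begin{proof}
Write $X\cong X\sqcup X\sqcup X'$ and put $O=X\sqcup X'$. Then $X\sqcup O\cong X$ and $O\sqcup O\cong O$, so $[O]=0$. Every set in $I$ embeds in $O$.

Let $Y$ be properly infinite with $\langle Y\rangle=I$ and $[Y]=[X]$. From $X\sqcup Z\cong Y\sqcup Z$ and $Z\into O$ we get $X\sqcup O\cong Y\sqcup O$. From $O\into Y$ we get $Y\sqcup O\cong Y$. Hence $X\cong Y$, which proves uniqueness. For existence, let $Z,Z'\in I$ and write $O\cong Z'\sqcup Z''$. Then $O\sqcup Z\sqcup Z''$ has class $[Z]-[Z']$.
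\end{proof}

\section{The vertex invariant}

In this section we fix $i$ such that $R=R_i$ is dense, and write $E=E_i$. Put $\Lambda_i=\Lambda$ if $i=1$, and $\Lambda_i=\Q$ if $i\geq2$. For a module $M$ over a group $\Gamma$, we write $M_\Gamma=H_0(\Gamma,M)$.

Let $F_k$ be the $\Lambda_i$-module of functions on $E^k$ spanned by the functions $\one_{P\cap U}$, with $P$ a polyhedron and $U$ a coset of some $NR^k$. The group $\Aff_k$ of invertible affine maps $g:x\mapsto Ax+b$ of $E^k$ acts on $F_k$ by
\[
gf=\chi_{i-1}(\det A)^{-1}\,f\circ g^{-1}.
\]
The scalar factor is $1$ if $i=1$.

\begin{definition}
Let $\Cone_k\subset F_k$ be spanned by the $\one_{P\cap U}$ with $P$ a cone. Let $\Lin_k\subset\Cone_k$ be spanned by those for which $P$ is invariant under translation along a line $Ew$, $0\neq w\in\Q^k$. For $k\geq1$, the \emph{vertex group} is
\[
V^i_k=(\Cone_k/\Lin_k)_{\GL_k(\Q)}.
\]
We put $V_0^i=\Lambda$.
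\end{definition}

So $V_k^i$ is generated by cones with a congruence condition. The relations are cutting and pasting, linear changes of variables, and the vanishing of cones which contain a line.

For $f\in F_k$ and $b\in E^k$ there is a function $f^b\in\Cone_k$ which agrees with $x\mapsto f(b+x)$ near $0$. It is unique, since a coset of $NR^k$ which meets a rational subspace is dense in it. Unless $b$ is a vertex of the hyperplane arrangement used to describe $f$, we have $f^b\in\Lin_k$. Hence
\[
v(f)=\sum_{b\in E^k}[f^b]\in V^i_k
\]
is a finite sum, and $v$ is linear and $\Aff_k$-invariant. For $k=0$ we let $v$ count points.

For a nonzero convex subgroup $C$ of $E$, let $F_k(C)$ be spanned by the $\one_{P\cap U}$ with $P\subset[-c,c]^k$ for some $c\in C$. Let $\Aff_k(C)$ consist of the maps in $\Aff_k$ with $b\in C^k$. Thus $F_k(E)$ consists of the functions with bounded support.

\begin{theorem}[Vertex invariant]\label{vertex}
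For $k\geq1$ and every nonzero convex subgroup $C$ of $E$, the map $v$ induces isomorphisms
\[
(F_k)_{\Aff_k}\cong V_k^i\qquad\text{and}\qquad F_k(C)_{\Aff_k(C)}\cong V^i_k.
\]
\end{theorem}
\begin{proof}
\emph{Step 1: the first isomorphism.}
In suitable linear coordinates, a generator of $\Lin_k$ is a sum of functions $f'(x_1,\dots,x_{k-1})\one_{b+NR}(x_k)$. Up to a scalar, each of these lies in the orbit of $h=f'\cdot\one_R$. Cutting $R$ into cosets of $pR$ and rescaling gives $[h]=\chi_i(p)[h]$ in $(F_k)_{\Aff_k}$. So $[h]=0$ by (\ref{eq gcd}). Hence the inclusion $\Cone_k\subset F_k$ induces a map $V^i_k\to(F_k)_{\Aff_k}$. Its composite with $v$ is the identity, because $f^b\in\Lin_k$ for $f\in\Cone_k$ and $b\neq0$.

It is also onto, because $F_k$ is spanned by translates of elements of $\Cone_k$. By Lemma \ref{polyhedra} it suffices to check this for $S_m(a)$ with $a\neq\infty$. Let $h_0,\dots,h_m$ be the indicator functions of the half-spaces defining $S_m(a)$. Then $\prod_j(1-h_j)=0$. So $\prod_jh_j$ is an integral combination of products of at most $m$ of the $h_j$, and these define translated cones.

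\emph{Step 2: a filtration.}
For $f\in F_k$ and $w\in\Q^k$, let $f_w(x)$ be the eventual value of $f(x+tw)$ as $t\to+\infty$ in $MR$, for sufficiently divisible $M$. If $f=\one_{P\cap U}$ with $P\neq\emptyset$, then $f_w=0$ unless $w$ lies in the recession cone of $P$. For $w$ in that cone, $f_w=\one_{P_w\cap U}$, where $P_w$ is defined by those inequalities of $P$ whose linear part vanishes at $w$.

Write $f$ as a combination, with nonzero coefficients, of indicator functions of disjoint nonempty sets $P\cap U$. Then $\{w\mid f_w\neq0\}$ is the union of the recession cones of these $P$. Let $F^m$ consist of the $f$ for which this union has dimension at most $m$. We obtain an $\Aff_k$-stable filtration
\[
F_k(E)=F^0\subset F^1\subset\dots\subset F^k=F_k.
\]

Let $W\subset\Q^k$ be a subspace of dimension $m\geq1$. Let $\Sph(W)$ be the group of integer-valued functions on $W$ which are constant on the chambers of some finite arrangement of linear hyperplanes, modulo functions supported on finitely many hyperplanes. Let $F_W\subset F_k$ be spanned by the $\one_{P\cap U}$ with $P$ the preimage of a bounded polyhedron in $E^k/(W\otimes E)$.

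If the recession cone of $P$ spans $W$ and contains $w$ in its relative interior, then $P_w$ is such a preimage. So for $f\in F^m$, the function $w\mapsto f_w$, taken at generic $w\in W$, is an element of $M_W=\Sph(W)\otimes F_W$. This gives an equivariant map $F^m\to\bigoplus_{\dim W=m}M_W$. Its kernel is $F^{m-1}$, by the description of $\{w\mid f_w\neq0\}$. It is onto, as one sees by taking for $P$ the product of a cone in $W\otimes E$ and a bounded polyhedron in a complement. By Shapiro's lemma,
\[
H_j(\Aff_k,F^m/F^{m-1})\cong H_j(\mathcal P,M_W),
\]
where $W=\Q^m\times0$ and $\mathcal P\subset\Aff_k$ consists of the maps whose linear part preserves $W$.

\emph{Step 3: these groups vanish for $j=0,1$.}
Use coordinates $(x,y)\in E^m\times E^{k-m}$. The maps $(x,y)\mapsto(x+b+Ay,y)$ form an abelian normal subgroup $\mathcal N=T\times\mathcal U$ of $\mathcal P$, where $T=E^m$ and $\mathcal U=\operatorname{Hom}(\Q^{k-m},\Q^m)$. The map $z_p:(x,y)\mapsto(px,y)$ is central modulo $\mathcal N$, and conjugation by $z_p$ multiplies $\mathcal N$ by $p$. Both $\mathcal N$ and $z_p$ act trivially on $\Sph(W)$.

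Let $\mathcal S$ be the union over $N$ of the permutation modules $\Lambda_i[T/NR^m]$, viewed as functions of $x$. Then $M_W$ is the tensor product of $\mathcal S$ with the flat modules $\Sph(W)$ and $F_{k-m}(E)$. The group $T$ and the element $z_p$ act only on $\mathcal S$.

By Shapiro's lemma, $\Lambda_i[T/NR^m]$ has $H_0=\Lambda_i$ and $H_1=NR^m\otimes\Lambda_i$ as a $T$-module. The inclusions for $N\mid N'$ induce the transfer, which is multiplication by the index. Dividing by $[R^m:NR^m]$ embeds the direct limits in $\Q$ and $E^m$. These embeddings are onto: this is clear if $\Lambda_i=\Q$, and follows from (\ref{eq Lambda}) if $i=1$. Thus
\[
H_0(T,\mathcal S)=\Q,\qquad H_1(T,\mathcal S)=E^m.
\]
Including the scalar factor in the action, $z_p$ acts on these groups by $\chi_i(p)^{-m}$ and $p\,\chi_i(p)^{-m}$ respectively.

The map $M_W\to H_0(T,M_W)$ is integration over $x$, so $\mathcal U$ acts trivially on $H_0(T,M_W)$. Therefore $H_0(\mathcal N,M_W)$ is a $\Q$-vector space on which $z_p$ acts by $\chi_i(p)^{-m}$. By the Hochschild--Serre spectral sequence, $H_1(\mathcal N,M_W)$ is an extension of $\mathcal U\otimes H_0(T,M_W)$ by a $\Q$-vector space quotient of $H_1(T,M_W)$. On both of these, $z_p$ acts by $p\,\chi_i(p)^{-m}$.

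By admissibility there is a prime with $\chi_i(p)^m\neq1$, and there is a prime with $\chi_i(p)^m\neq p$. So for $j=0$ and for $j=1$, some $z_p-1$ is an automorphism of $H_j(\mathcal N,M_W)$. But a central element of $\mathcal P/\mathcal N$ acts trivially on the homology of $\mathcal P/\mathcal N$ with any coefficients. Hence $H_*(\mathcal P/\mathcal N,H_j(\mathcal N,M_W))=0$ for $j\leq1$. It follows that $H_j(\mathcal P,M_W)=0$ for $j\leq1$.

\emph{Step 4: conclusion.}
By Steps 2 and 3, $H_j(\Aff_k,F_k/F^0)=0$ for $j\leq1$. So $(F^0)_{\Aff_k}\to(F_k)_{\Aff_k}$ is an isomorphism, which proves the case $C=E$.

For general $C$, the group $R\cap C$ is dense and regular. By density, intersection with $C$ identifies the cosets of $NR$ in $E$ with the cosets of $N(R\cap C)$ in $C$. So $R\cap C$ has the same indices and the same vertex groups as $R$, and its module of functions with bounded support is $F_k(C)$. The argument above therefore applies with $R\cap C$ in place of $R$.
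\end{proof}

We now lift this from $E^k$ to $D_i^k$. Let $\tilde F_k$ be the $\Lambda$-module spanned by the indicator functions of the sets $P[U]\subset D_i^k$, with $P$ a polyhedron. The group $\tilde\Aff_k$ of invertible affine maps of $D_i^k$ acts on it by $f\mapsto f\circ g^{-1}$. Define $\tilde F_k(C)$ and $\tilde\Aff_k(C)$ by requiring $P\subset[-c,c]^k$ for some $c\in C$, and $\bar b\in C^k$.

Integrate along the fibers of $D_i^k\to E^k$, giving $\Delta_{i-1}^k$ mass $1$. This is an equivariant map $\tilde F_k\to F_k$, which sends $\one_{P[U]}$ to $\chi_{i-1}(N)^{-k}\one_{P\cap\bar U}$. We denote its composite with $v$ again by $v$.

\begin{lemma}\label{lift}
For $k\geq1$, the map $v$ identifies both $(\tilde F_k)_{\tilde\Aff_k}$ and $\tilde F_k(C)_{\tilde\Aff_k(C)}$ with $V^i_k$. If $i\geq2$ and $P$ lies in a hyperplane, then $v(P[U])=0$.
\end{lemma}
\begin{proof}
For $i=1$ this is Theorem \ref{vertex}, so let $i\geq2$. Fix $N$ and a partition of $E^k$ into polyhedra $P$. The indicator functions of the nonempty sets $P[U]$ are linearly independent, and $D_{i-1}^k$ permutes transitively those with given $P$ and $\bar U$. Hence integration is injective on $D_{i-1}^k$-coinvariants. It is surjective, since by (\ref{eq Lambda}) the numbers $\chi_{i-1}(N)^{-k}$ span $\Q$ over $\Lambda$. The same holds for the submodules attached to $C$. Now apply Theorem \ref{vertex}.

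If $P$ lies in a hyperplane, dilation by $p$ in a transversal direction multiplies $\one_{P\cap\bar U}$ by $\chi_{i-1}(p)^{-1}$. This differs from $1$ for some $p$, and $V_k^i$ is a $\Q$-vector space.
\end{proof}

\section{Classification of definable sets}

We compute $K_\Lambda(I)$ by induction on $r$, and then pass from equality of classes to bijections. In this section $I$ is an ideal.

\begin{lemma}\label{shrink}
Suppose that $R_r$ is dense, $k\geq1$, and $J^k\times Y\in I$ for some side $J$ of level $r$.

\textup{(i)} There is a linear map $j_Y:V_k^r\to K_\Lambda(I)$ such that $j_Y(v(f))=[f\times Y]$ for $f\in\tilde F_k(C)$ and all sufficiently small nonzero convex subgroups $C$ of $E_r$.

\textup{(ii)} If $Z\subset D^k$ is a product of simplices of level $r$ and $Z\times Y\in I$, then $[Z\times Y]$ lies in the image of $j_Y$.
\end{lemma}
\begin{proof}
(i) Take $c\in J$ with $\bar c>0$, and let $C$ be contained in the convex subgroup generated by $\bar c$. The map $f\mapsto[f\times Y]$ is defined on $\tilde F_k(C)$ and is $\tilde\Aff_k(C)$-invariant. Apply Lemma \ref{lift}.

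(ii) Write $Z=\prod_sZ_s$ with $Z_s=S_{k_s}(a_s)[U_s]$. For $a_s\neq\infty$ let $C_s$ be the convex subgroup generated by $a_s$. Take $C$ as in (i) and contained in all these $C_s$. Substituting a function $f$ for the factor $Z_s$ in $Z\times Y$ defines an invariant linear map from $\tilde F_{k_s}(C_s)$ to $K_\Lambda(I)$; if $a_s=\infty$, it is defined on all of $\tilde F_{k_s}$. By Lemma \ref{lift} this map factors through $v$, and $v(Z_s)=v(f_s)$ for some $f_s\in\tilde F_{k_s}(C)$. Replacing the factors one at a time, we get $[Z\times Y]=[(\prod_sf_s)\times Y]$. Here $\prod_s f_s\in\tilde F_k(C)$.
\end{proof}

\begin{lemma}\label{discrete}
Suppose that $r\geq2$ and that $R_r$ is discrete. A cell in $I$ with a factor of level $r$ has class zero in $K_\Lambda(I)$.
\end{lemma}
\begin{proof}
Identify $\Z$ with the smallest nonzero convex subgroup of $R_r$. Single out one coordinate $t$ of the given factor. Make an affine change of $t$, and partition the other coordinates by congruence conditions. The cell becomes a disjoint union of sets
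\[
\Theta(Y,h)=\{(y,t)\in Y\times G\mid0\leq\bar t<\overline{h(y)}\},
\]
where either $h:Y\to G$ is affine with $\bar h\geq0$, or $h=\infty$.

The cosets of $pG$ in $G$ have representatives $c$ with $0\leq\bar c<p$. Substituting $t=c+pt'$ gives
\[
\Theta(Y,ph)\cong\Theta(Y,h)^{\sqcup\chi_r(p)}.
\]
If $h=\infty$, we conclude by (\ref{eq gcd}). Otherwise we also have $\Theta(Y,ph)\cong\Theta(Y,h)^{\sqcup p}$, by translations. Choose $p$ with $M=\chi_r(p)-p>0$. Then $M[\Theta(Y,h)]=0$ for all $Y$ and $h$ with $\Theta(Y,h)\in I$.

After partitioning $Y$, we can write $h=Mh'+c$, where $h':Y\to G$ is affine with $\bar h'\geq 0$, and $c$ is constant with $0\leq\bar c<M$. Then $\Theta(Y,h)$ is a disjoint union of $M$ copies of $\Theta(Y,h')$ and $\bar c$ copies of $Y\times\Delta_{r-1}$. Its class is zero by Lemma \ref{lines}.
\end{proof}

If $i\geq2$ and $R_i$ is discrete, we put $V_0^i=\Lambda$ and $V_k^i=0$ for $k\geq1$; again $v$ counts points when $k=0$.

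For $r\geq2$, let $I_k$ be the class of sets $Y$ definable in $\Delta_{r-1}$ such that $J^k\times Y\in I$ for some side $J$ of level $r$. By Theorem \ref{dimension} this is an ideal of $\Delta_{r-1}$. Its generators are obtained from boxes generating $I$: delete $k$ factors of level $r$ where possible, and replace the remaining ones of level $r$ by $\Delta_{r-1}$.

\begin{proposition}\label{reduction}
Let $r\geq2$. There is an isomorphism
\[
\varphi:K_\Lambda(I)\to\bigoplus_{k\geq0}V_k^r\otimes K_\Lambda(I_k),\qquad
\varphi([X])=\sum_\sigma\sum_Uv(\sigma[U])\otimes[Y_U],
\]
where $\sigma$ runs over a partition adapted to $X$, and $Y_U$ is as in \textup{(\ref{eq product})}.
\end{proposition}
\begin{proof}
If $R_r$ is discrete, the terms with $\dim\sigma\geq1$ are read as zero. In all other terms $Y_U\in I_{\dim\sigma}$: for $\dim\sigma=k\geq1$, the set $\sigma[U]$ contains an affine copy of $J^k$ for some $J$ of level $r$. We check that the sum does not depend on the choices made.

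Independence of $N$ follows from additivity. Two systems of adapted coordinates for $\sigma$ differ by a composite of maps
\[
(x,y)\mapsto(Ax+b,A'y+b'),\quad b'\in D_{r-1}^{n-k},\qquad\text{and}\qquad(x,y)\mapsto(x+A''y,y).
\]
Maps of the first kind do not change the sum, by the invariance of $v$ and of $[Y_U]$. For a map of the second kind, cut $Y_U$ into parts $Y'$ on which $A''y$ is congruent to a constant $u\in D_{r-1}^k$ modulo $NG^k$. Then $\sigma[U]\times Y'$ is sent to $\sigma[U+u]\times Y'$. The set $\sigma[U+u]$ is a translate of $\sigma[U]$, so the sum is unchanged.

Now refine the partition. A part $\sigma$ of dimension $k$ is cut into parts $\sigma'$ of dimension $k$ and parts $\tau$ of smaller dimension. The $\sigma'$ have the same sets $Y_U$ as $\sigma$, and $\sum_{\sigma'}v(\sigma'[U])=v(\sigma[U])$ by the last assertion of Lemma \ref{lift}. The sets attached to a part $\tau$ are disjoint unions of affine copies of sets $\Delta_{r-1}^{k-\dim\tau}\times Y_U$. They have class zero by Lemma \ref{lines}. Any two adapted partitions have a common refinement, so the sum depends only on $X$.

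The sum is additive in $X$. It is invariant under invertible affine maps and under the inclusion $D^n\subset D^{n+1}$, and hence under definable bijections. So $\varphi$ is well defined.

Define a map $j$ in the other direction. On the summand $k=0$ it is induced by $I_0\subset I$. For $k\geq1$ and $R_r$ dense, put $j(\beta\otimes[Y])=j_Y(\beta)$. This is well defined, because $j_Y$ is additive in $Y$ and depends only on $Y$ up to definable bijection. The map $j$ is onto, by Theorem \ref{cell decomp} and Lemmas \ref{shrink} and \ref{discrete}.

Finally, for $k\geq 1$ and $R_r$ dense, $V^r_k$ is spanned by elements $v(P[U])$ with $P$ open and $\one_{P[U]}\in\tilde F_k(C)$. For these, $\varphi([P[U]\times Y])=v(P[U])\otimes[Y]$. Also $\varphi([Y])=1\otimes[Y]$ for $Y\in I_0$. So $\varphi j$ is the identity, and $\varphi$ is an isomorphism.
\end{proof}

It remains to treat $r=1$, where we define a group $\Inv(I)$ as follows.

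If $G$ is dense, put $\Inv(I)=V^1_n$, where $n$ is the largest number of factors of a box in $I$. (If $I=\langle\emptyset\rangle$, put $\Inv(I)=0$.) By Theorem \ref{cell decomp}, a set $X\in I$ can be cut into pieces which embed affinely in $D^n$. Let $\cl(X)$ be the sum of the values of $v$ on the embedded pieces.

If $G$ is a $Z$-group, let $I^\infty$ be the ideal generated by the boxes in $I$ which have $G$ as a factor. Let $\Gamma(I)$ be the group generated by the elements $\#Y$, for bounded $Y\in I$. Put $\Inv(I)=\Gamma(I)/\Gamma(I^\infty)$. By Fact \ref{pres}, each $X\in I$ is the disjoint union of a bounded set $X_b$ and a set in $I^\infty$. Let $\cl(X)$ be the class of $\#X_b$.

\begin{proposition}\label{rank one}
For $r=1$, the map $\cl$ induces an isomorphism $K_\Lambda(I)\cong\Inv(I)$.
\end{proposition}
\begin{proof}
Let $G$ be dense. The case $n=0$ is clear, so let $n\geq1$. Since $v$ is additive and invariant, and definable bijections are piecewise invertible affine maps, $\cl$ is well defined on $K_\Lambda(I)$. Let $j:V_n^1\to K_\Lambda(I)$ be the map of Lemma \ref{shrink}(i), with $Y$ a point. Then $\cl\circ j$ is the identity. By Lemma \ref{shrink}(ii), the class of a cell in $I$ is the class of an element of $\tilde F_k(C)$ for some $k\leq n$. This module embeds in $\tilde F_n(C)$, so $j$ is onto.

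Let $G$ be a $Z$-group; this case is essentially contained in \cite{CH}. Two choices of $X_b$ differ by bounded sets in $I^\infty$, and definable bijections preserve boundedness. So $\cl$ is well defined.

We claim that a cuboid $Q\in I^\infty$ has class zero in $K(I^\infty)$. We may assume that its factors are infinite. By Theorem \ref{dimension}, the corresponding box is $\preceq$ a box in $I^\infty$ with a factor $G$. If a factor $[0,a)$ of $Q$ is matched with this factor, write $Q=[0,a)\times Q'$. Otherwise take $a=1$ and $Q'=Q$. In both cases $[0,\infty)\times Q'\in I^\infty$. The claim now follows from $[0,\infty)\cong[0,a)\sqcup[0,\infty)$.

Thus $K(I^\infty)=0$. By Fact \ref{pres}, $\#Y\mapsto[Y]$ is then a well-defined inverse of $\cl$.
\end{proof}

For general $r$ and $\kappa=(k_2,\dots,k_r)$, let $I_\kappa=(\cdots(I_{k_r})_{k_{r-1}}\cdots)_{k_2}$. This is an ideal of $\Delta_1$. Put
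\[
\Inv(I)=\bigoplus_\kappa V^r_{k_r}\otimes\dots\otimes V^2_{k_2}\otimes\Inv(I_\kappa).
\]
The sum is finite, and depends only on the boxes in $I$. Propositions \ref{reduction} and \ref{rank one} give an explicit isomorphism
\[
\cl:K_\Lambda(I)\to\Inv(I),
\]
which is compatible with inclusions of ideals. For a definable set $X$ we write $\cl(X)$ for the image of $[X]$ in $\Inv(\langle X\rangle)$.

\begin{theorem}[Classification]\label{classification}
Let $G$ be admissible, and let $X$ and $Y$ be definable sets. The following are equivalent:
\begin{itemize}
\item[(i)] $X^{\sqcup s}\cong Y^{\sqcup s}$ for some positive integer $s$ which is invertible in $\Lambda$;
\item[(ii)] $\mdim X=\mdim Y$ and $\cl(X)=\cl(Y)$.
\end{itemize}
If $G$ is dense, $\Lambda=\Z$ and $X$ is infinite, then every element of $\Inv(\langle X\rangle)$ is the invariant of a set with the same multidimension as $X$.
\end{theorem}
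\begin{proof}
Clearly (i) implies (ii). Assume (ii), and put $I=\langle X\rangle=\langle Y\rangle$. Then $s[X]=s[Y]$ in $K(I)$ for some positive integer $s\in\Lambda^\times$.

Suppose that $G$ is dense. If $X$ is finite, $\cl(X)$ is its cardinality, and we are done. Otherwise $X$ and $Y$ are properly infinite, by Theorem \ref{cell decomp} and Lemma \ref{sides}. Lemma \ref{cuntz} then gives (i), and also the last assertion.

Suppose that $G$ is discrete, so that $\Lambda=\Z$. Let $I'$ be the ideal generated by the boxes in $I$ which have a long side. Sort the cells of $X$ according to whether their boxes have a long side. This gives $X\cong X_b\sqcup X'$, where $X_b$ is a bounded subset of a power of $\Delta_1$, and $X'$ is properly infinite (possibly empty). By Theorem \ref{dimension}, $\langle X'\rangle=I'$. Write $Y\cong Y_b\sqcup Y'$ in the same way.

For $\kappa\neq0$ we have $I'_\kappa=I_\kappa$. For $\kappa=0$ we have $I'_0=(I_0)^\infty$, because $\Delta_1\preceq J$ for every long side $J$. In particular $K(I'_0)=0$. Comparing the formulas for $\Inv(I')$ and $\Inv(I)$, we see that $K(I')\to K(I)$ is injective, with cokernel $\Gamma(I_0)/\Gamma(I_0')$. The image of $[X]$ in the cokernel is the class of $\#X_b$.

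Hence $\#X_b-\#Y_b\in\Gamma(I'_0)$. By Fact \ref{pres} there are bounded sets $Z_1,Z_2\in I_0'$ with $X_b\sqcup Z_1\cong Y_b\sqcup Z_2$. They have class zero in $K(I')$. So $X'\sqcup Z_1\cong X'\cong X'\sqcup Z_2$ by Lemma \ref{cuntz}, and
\[
X\cong X_b\sqcup Z_1\sqcup X'\cong Y_b\sqcup Z_2\sqcup X'\cong Y_b\sqcup X'.
\]
It follows that $[X']=[Y']$ in $K(I)$, and therefore in $K(I')$. By Lemma \ref{cuntz} again, $X'\cong Y'$. Thus $X\cong Y$.
\end{proof}

\begin{cor}\label{exact}
Let $G$ be any group of finite type which is discrete or satisfies $\chi_1(p)\geq p^2$ for all $p$. Then $X\cong Y$ if and only if $\mdim X=\mdim Y$ and $\cl(X)=\cl(Y)$. This applies to every group elementarily equivalent to a discretely ordered group of finite rational rank, or to a finitely generated ordered abelian group.
\end{cor}
\begin{proof}
If $G$ is discrete, then $\chi_1(p)=p$ for all $p$. For $i\geq2$ we have $\chi_i(p)\geq p^2$ for some $p$, because $R_i$ is not divisible. So under either hypothesis $G$ is admissible with $\Lambda=\Z$. If $G$ is finitely generated and dense, then $\Delta_1$ is free of rank at least $2$, so $\chi_1(p)\geq p^2$. Both hypotheses are preserved under elementary equivalence.
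\end{proof}

\section{Examples and remaining cases}\label{section examples}

If all $R_i$ are discrete, the vertex groups $V^i_k$ with $i\geq 2$ and $k\geq1$ vanish, and only hypercardinalities remain.

\begin{cor}\label{lex}
Let $G$ be elementarily equivalent to $\Z^r$ with the lexicographic order. Then, in the notation of the proof of Theorem \ref{classification}, $X\cong Y$ if and only if $\mdim X=\mdim Y$ and $\#X_b-\#Y_b\in\Gamma(I_0')$.

In $\Z^r$ itself, infinite definable sets are classified by their multidimension alone. Each of them is in definable bijection with a disjoint union of pairwise incomparable boxes $\Delta_{i_1}\times\dots\times\Delta_{i_k}$, which is unique up to the order of the boxes and of their factors.
\end{cor}
\begin{proof}
The first assertion is Corollary \ref{exact}. In $\Z^r$ the only sides are the $\Delta_i$. So for an infinite set we have $I_0=I_0'$, and $\Inv(I)=0$. Now use Theorem \ref{dimension}.
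\end{proof}

For $r=1$, the two parts of Corollary \ref{lex} are the classifications of \cite{CH} and \cite{C}. In dense groups the vertex invariant is already needed in one variable.

\begin{example}
Let $G=\Z+\Z\sqrt2\subset\R$. For $f\in\Cone_1$, let $\mu(f)$ be the value at $s=0$ of the analytic continuation of
\[
f(0)+\sum_{x\in\Q^\times}f(x)|x|^{-s}.
\]
A coset of $NG$ meets $\Q$ in the empty set or in a set $N(\alpha+\Z)$ with $0<\alpha\leq1$. The positive half of the latter set contributes the Hurwitz zeta value $\zeta(0,\alpha)=\frac12-\alpha$. Hence $\mu$ vanishes on whole cosets. It is also $\Q^\times$-invariant, so it defines a homomorphism $V_1^1\to\Q$.

For $N\geq2$, the half-line $X_N=\{x\in G\mid Nx>1\}$ has a single vertex, at $1/N$. Its germ there is the positive half of $G-1/N$. Thus $\mu(\cl(X_N))=\frac1N-\frac12$. So no two of the $X_N$ are in definable bijection, although each embeds in every other one by a translation. In particular $V_1^1$ is not finitely generated. The Cantor--Schr\"oder--Bernstein property, which holds in $Z$-groups \cite{CH}, fails in $G$.
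\end{example}

\begin{remarks}
(i) The integer $s$ in Theorem \ref{classification} cannot be omitted. Let $G=\Z_{(5)}$. Near each of $\pm\infty$, a definable subset of $D$ is a finite union of cosets. These have a total mass in $\Z[1/5]$, where $G$ has mass $1$. Affine maps multiply masses by powers of $5$. So the sum of the masses at infinity, taken modulo $4$, is an invariant of one-dimensional sets. It distinguishes $G$ from $G\sqcup G$, although these sets have the same multidimension and no vertices.

(ii) The condition on $\chi_i$ in Definition \ref{admissible} cannot be omitted either. Let $G\subset\Q$ be generated by the numbers $1/p$, so that $\chi_1(p)=p$ for all $p$. Then length times mass is an invariant of bounded one-dimensional sets. It distinguishes any number of copies of $(0,1]$ from the same number of copies of $(0,2]$. Both intervals have the same multidimension and vertex invariant zero. By \cite{RZ}, the theory of this group is the only theory of non-divisible dp-minimal regular groups to which Theorem \ref{classification} does not apply.

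(iii) We have thus not solved the problem for all ordered abelian groups. We give no classification for groups which are not of finite type, for those with $R_1$ divisible and $r\geq2$, or for those with a dense $R_i$ such that $\chi_i(p)=p$ for all $p$. When $\Lambda\neq\Z$, we have not determined the torsion invariants, such as the one in (i), that are needed to take $s=1$. Finally, the groups $V_k^i$ are given here by generators and relations, and it would be interesting to know their structure.
\end{remarks}

\end{document}
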